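\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\msf}{\mathsf}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{^{\msf T}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}

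\title[Existence of Metastable Hierarchies]{Existence of Metastable Hierarchies and Gamma Expansions for Small-Noise Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc I_\eps$ be the level-two large deviation rate functional of a small-noise diffusion on $\bb R^d$ with a Lyapunov function and hyperbolic equilibria. The dynamics may be nonreversible and the noise degenerate. Kim and Seo derived a full $\Gamma$-expansion of $\mc I_\eps$ from the hypothesis that a complete metastable hierarchy exists. We remove this hypothesis: every sequence $\eps\to0$ has a subsequence along which the hierarchy exists and the full expansion holds. The subsequence cannot be avoided. We construct a double-well diffusion in $\bb R^3$ whose invariant measure oscillates periodically in $\log\eps$ and which has no full $\Gamma$-expansion. For Gibbsian diffusions with additive noise we prove the expansion along the whole family, with explicit scales and functionals and with no condition on heteroclinic orbits. This makes the expansions for underdamped and third-order Langevin dynamics unconditional. For non-Gibbsian overdamped dynamics the same holds under a condition on the reversed flow, and the rates carry the prefactor predicted by Bouchet and Reygner.
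\end{abstract}

\maketitle

\section{Introduction}

When a flow with several attractors is perturbed by weak noise, the attractors are expected to merge into larger and larger groups as the time scale grows, with a Markov chain describing the motion between groups at each stage. The large deviation cost of an occupation profile should then have one order of magnitude per stage. This paper asks whether such a hierarchy has to exist.

We study the diffusions
\begin{equation}\label{eq:sde}
 \dd X_t=b(X_t)\dd t+\sqrt{2\eps}\,\sig(X_t)\dd B_t
\end{equation}
on $\bb R^d$, where $b$ and $\sig$ are smooth and $B$ is a Brownian motion of dimension $k\le d$. Let $\mc I_\eps$ be the Donsker--Varadhan rate functional of the empirical measure. Kim and Seo \cite[Theorem~3.3]{KS} proved the full $\Gamma$-expansion
\begin{equation}\label{eq:expansion}
 \mc I_\eps=\frac1\eps\mc J^{(-1)}+\mc J^{(0)}+\sum_{p=1}^{\mf q}\frac1{\theta^{(p)}_\eps}\mc J^{(p)}
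\end{equation}
under three hypotheses. Two of them, Assumptions~\ref{ass:alg} and~\ref{ass:conc} below, are conditions on $b$ and $\sig$. The third is that the diffusion has a complete metastable hierarchy. They verify it for Gibbsian overdamped dynamics, using \cite{LLS1,LLS2}, and leave it unverified for underdamped and third-order dynamics. They single out the case of an unknown invariant measure as an open problem.

Earlier full expansions concern finite-state chains \cite{Landim}, reversible overdamped diffusions \cite{DGM,LLM}, and diffusions on the circle \cite{LM}. Hierarchies go back to Freidlin and Wentzell \cite{FW}, who describe them at logarithmic precision. For finite-state chains, Landim and Xu \cite{LX} and Freidlin and Koralov \cite{FK} construct them under comparability conditions on the rates, which can always be arranged along a subsequence. Berglund \cite{Ber23} reduces certain discrete-time metastable processes to finite chains.

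We prove four results.

\emph{First, the hierarchy always exists along subsequences.} Theorem~\ref{thm:main} establishes this, and hence \eqref{eq:expansion}, under Assumptions~\ref{ass:alg} and~\ref{ass:conc} alone. The proof works within the resolvent approach of \cite{LMS}. We select each scale by the intermediate value theorem and read off the generator from the resolvent identity. No sharp estimate and no knowledge of the invariant measure is needed.

\emph{Second, the statement is false without subsequences.} Theorem~\ref{thm:counter} gives a double-well diffusion with additive elliptic noise that satisfies both assumptions and has no full $\Gamma$-expansion, whatever the scales. Log-periodic behavior is known for escape through an unstable limit cycle \cite{Day,MS,Ber16}. Our example has no periodic orbit; its oscillation comes from a rotating unstable equilibrium inside one of the wells.

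\emph{Third, Gibbsian diffusions with additive noise need no subsequence.} Theorem~\ref{thm:explicit} gives \eqref{eq:expansion} for the whole family, with explicit scales and functionals, for an arbitrary Morse landscape. Theorems~4.2 and~4.3 of \cite{KS} thus become unconditional. The condition on the orbits leaving saddles in \cite[Theorem~4.1]{KS} and \cite{LLM} is also removed. For kinetic models, sharp asymptotics were known for small eigenvalues \cite{HHS,BLM} and for double-well transition times \cite{LRS,WZ}. Like Lee and Seo \cite{LS}, we test against functions of the adjoint dynamics, but here only a plain cutoff is required.

\emph{Fourth, we compute the expansion for a class of non-Gibbsian diffusions.} For the drift $-\nabla U-\ell$ with $\ell\cdot\nabla U=0$ and $\diver\ell\ne0$, Bouchet and Reygner \cite{BR} derived formally a nonlocal correction to the Eyring--Kramers rate. Le Peutrec, Michel and Nectoux \cite{LMN}, building on the single-well analysis of Sheu \cite{Sheu}, proved its analogue for exit through a noncharacteristic boundary and left the case of a saddle open. Theorem~\ref{thm:explicit} shows that the reduced rates carry this correction at every scale, provided that the reversed orbits leaving the separating saddles end at minima. By Theorem~\ref{thm:counter}, this proviso cannot be dropped.

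We do not identify the scales when the quasi-potential is not smooth, and we do not know whether a counterexample exists in dimension two.

Sections~\ref{sec:model}--\ref{sec:appl} contain the setting, the results and the applications. Sections~\ref{sec:local} and~\ref{sec:exist} prove Theorem~\ref{thm:main}. Sections~\ref{sec:current} and~\ref{sec:nongibbs} prove Theorem~\ref{thm:explicit}, and Section~\ref{sec:example} constructs the counterexample.

\section{Model and metastable hierarchy}\label{sec:model}

\subsection{The diffusions}
Put $a=\sig\sig\T$, $\mc L_\eps=b\cdot\nabla+\eps a:\nabla^2$ and $\ms H(x,p)=b(x)\cdot p+|\sig(x)\T p|^2$. Let $\phi_t$ be the flow of $b$ and $\mc C_0$ the set of its equilibria. The next two assumptions are those of \cite{KS}, and they are in force throughout.

\begin{assumption}[Algebraic structure]\label{ass:alg}
There are a $k$-dimensional subspace $\mf H$ and a matrix $\msf\Omega$ such that $\ran\sig(x)=\mf H$ and $b(x)-b(0)-\msf\Omega x\in\mf H$ for all $x$, and $\mf H+\msf\Omega\mf H+\dots+\msf\Omega^{d-1}\mf H=\bb R^d$.
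\end{assumption}

\begin{assumption}[Concentration]\label{ass:conc}
All equilibria are hyperbolic. There is a smooth $V\ge0$ such that $V$ and $W=-\ms H(\cdot,\nabla V)$ have compact sublevel sets, $W$ vanishes on $\mc C_0$ and is positive elsewhere, and $a:\nabla^2V\le C(1+W)$.
\end{assumption}

We use the following consequences \cite[Sections~2 and~5]{KS}. The set $\mc C_0$ is finite, and the set $\mc M_0$ of stable equilibria is nonempty. We have $\ran(Db(x)-\msf\Omega)\subset\mf H$, and no proper $Db(x)$-invariant subspace contains $\mf H$. For small $\eps$ the diffusion does not explode, and its semigroup $P_t$ is strong Feller. It has a unique invariant probability measure $\pi_\eps$, which has a density. The empirical measure satisfies a large deviation principle with rate functional $\mc I_\eps$, and $\mc I_\eps(\pi_\eps)=0$.

An \emph{overdamped model} is \eqref{eq:sde} with $d\ge2$, $\sig=\msf{Id}$ and $b=-\nabla U-\ell$, where $U$ and $\ell$ are smooth, $U$ is Morse, $\min U=0$, $\ell\cdot\nabla U=0$, and
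\[
 \frac{x}{|x|}\cdot\nabla U\to\infty,\qquad |\nabla U|-2\Delta U\to\infty\qquad(|x|\to\infty).
\]
These are conditions (OD1)--(OD3) of \cite{KS}. They imply both assumptions \cite[Lemma~C.1]{KS}.

We write $\alpha_\eps\prec\beta_\eps$ if $\alpha_\eps/\beta_\eps\to0$, and often omit the index $\eps$. The constants $c,C>0$ do not depend on $\eps$. Limits are taken along the whole family $\eps\to0$ or along a sequence, as indicated.

\subsection{Metastable hierarchy}
For $\theta>0$ define the Markov kernel
\[
 K_\theta(x,A)=\int_0^\infty e^{-t}\,\bb P_x(X_{\theta t}\in A)\dd t .
\]
For bounded Borel $G$, the function $F=K_\theta G$ satisfies
\begin{equation}\label{eq:res}
 \theta\mc L_\eps F=F-G\quad\text{in distributions.}
\end{equation}
For $G\in C_c^\infty$ this is shown in \cite[proof of Proposition~5.8]{KS}, and it is preserved by bounded pointwise limits.

Each $m\in\mc M_0$ is given a \emph{well} $\mc E(m)$, a bounded Borel neighborhood with Lebesgue-null boundary whose closure lies in the basin of $m$. The choice of wells is arbitrary. Put $\mc E(\mc M)=\bigcup_{m\in\mc M}\mc E(m)$.

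\begin{definition}[{\cite[Section~2.3]{KS}}]\label{def:hier}
Let $\ms V^{(1)}=\{\{m\}:m\in\mc M_0\}$. A \emph{complete metastable hierarchy} consists of scales $1\prec\theta^{(1)}\prec\dots\prec\theta^{(\mf q)}$, with $\mf q\ge0$, and nonzero Markov generators $\mf L^{(p)}$ on $\ms V^{(p)}$ with the following properties. The elements of $\ms V^{(p+1)}$ are the unions of the closed communication classes of $\mf L^{(p)}$, and $|\ms V^{(\mf q+1)}|=1$. For all $L>0$ and $\mc M,\mc N\in\ms V^{(p)}$,
\begin{equation}\label{eq:resconv}
 \sup_{x\in\mc E(\mc M)}\bigl|K_{L\theta^{(p)}}(x,\mc E(\mc N))-(I-L\mf L^{(p)})^{-1}(\mc M,\mc N)\bigr|\longrightarrow0 .
\end{equation}
\end{definition}

This is the resolvent condition of \cite{KS} with $\lambda=1/L$. Set $\pi_{\{m\}}=\delta_m$. If $\mc M'$ is the union of a closed class with invariant law $\omega$, set $\pi_{\mc M'}=\sum_{\mc M}\omega(\mc M)\pi_{\mc M}$.

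\subsection{Full expansions}
A \emph{full $\Gamma$-expansion} of $\mc I_\eps$ is a finite list of scales $\theta^{(p)}$, increasing for $\prec$, and of functionals $\mc J^{(p)}$, such that the following hold in the weak topology. Each $\theta^{(p)}\mc I_\eps$ $\Gamma$-converges to $\mc J^{(p)}$, and the $\Gamma$-limit is zero at scales below the first. The zero set of $\mc J^{(p)}$ is the set where $\mc J^{(p+1)}$ is finite. The zero set of the last functional is a single measure.

Let $\mc J^{(-1)}(\nu)=\sup_{\vph\in C_c^\infty}-\int\ms H(x,\nabla\vph)\dd\nu$. If $\nu(\mc C_0)=1$, let $\mc J^{(0)}(\nu)$ be the $\nu$-average of the sum of the positive real parts of the eigenvalues of $Db$; otherwise let it be $+\infty$. For a matrix $\mf L$ on a finite set $\ms V$, put
\[
 \mf J_{\mf L}(\omega)=\sup_{f>0}\sum_{\mc M\in\ms V}-\frac{\mf Lf(\mc M)}{f(\mc M)}\,\omega(\mc M),\qquad\omega\in\mc P(\ms V).
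\]
Its \emph{lift} equals $\mf J_{\mf L}(\omega)$ at $\sum_{\mc M}\omega(\mc M)\pi_{\mc M}$ and $+\infty$ at all other measures.

\begin{theorem}[{Kim--Seo \cite[Theorem~3.3]{KS}}]\label{thm:KS}
If a complete metastable hierarchy exists, then \eqref{eq:expansion} is a full $\Gamma$-expansion, where $\mc J^{(p)}$ is the lift of $\mf J_{\mf L^{(p)}}$ for $p\ge1$.
\end{theorem}

The proof in \cite{KS} uses the hierarchy only through limits as $\eps\to0$, so it applies unchanged along a sequence.

\section{Full \texorpdfstring{$\Gamma$}{Gamma}-expansions}\label{sec:main}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:alg} and~\ref{ass:conc}, every sequence $\eps\to0$ has a subsequence along which the diffusion has a complete metastable hierarchy. Along this subsequence, $\mc I_\eps$ has the full $\Gamma$-expansion \eqref{eq:expansion}.
\end{theorem}

\begin{theorem}\label{thm:counter}
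There are an overdamped model on $\bb R^3$, with compactly supported $\ell$ and exactly two stable equilibria $m_\pm$, and a nonconstant continuous periodic function $\msf p:\bb R\to(0,1)$, such that
\[
 \pi_\eps-\msf p(\log\eps)\,\delta_{m_-}-\bigl(1-\msf p(\log\eps)\bigr)\delta_{m_+}\rightharpoonup0 .
\]
Along the whole family, this model has neither a full $\Gamma$-expansion nor a complete metastable hierarchy.
\end{theorem}

\subsection{Explicit scales and functionals}\label{ssec:explicit}

\begin{assumption}[Smooth quasi-potential]\label{ass:U}
The matrix $\sig$ is constant, and $\ms H(x,\nabla U(x))=0$ for a smooth Morse function $U$ with compact sublevel sets and $\min U=0$.
\end{assumption}

Put $\ell=-b-a\nabla U$, so that $\ell\cdot\nabla U=0$. The density $e^{-U/\eps}$ solves the stationary Fokker--Planck equation exactly when $\diver\ell=0$. By Lemma~\ref{lem:linear}, the critical points of $U$ are the equilibria, and the Morse index is the number of unstable eigenvalues of $Db$.

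A \emph{valley at height $h$} is a connected component $\mc W$ of $\{U<h\}$. Its \emph{depth} is $h-\min_{\mc W}U$, and $\mc M(\mc W)$ is the set of its lowest points. Let $\mc S$ be the set of \emph{separating saddles}: the critical points $s$ of index one whose two sides lie in different valleys $\mc W_s^\pm$ at height $U(s)$. Let $\mu_s$ be the positive eigenvalue of $Db(s)$, and set
\[
 c_s=\frac{\mu_s}{2\pi\sqrt{|\det\nabla^2U(s)|}} .
\]
The separating saddles at height $h$ are the edges of a graph on the valleys at height $h$. We call its connected components \emph{clusters}. By Morse theory, the grouping of minima into valleys is left-continuous in $h$ and changes only at critical values. Just above $h$, the valleys of each cluster merge, and each minimum at height $h$ starts a new valley.

We attach to each side of each $s\in\mc S$ a minimum $\tilde m_s^\pm\in\mc W_s^\pm$ and a weight $w_s^\pm>0$, in the following two cases.
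\begin{description}[leftmargin=3em,labelwidth=2.4em]
\item[(G)] \emph{We have $\diver\ell=0$.} Take $w_s^\pm=1$, and let $\tilde m_s^\pm$ be any minimum in $\mc W_s^\pm$.
\item[(NG)] \emph{The model is overdamped, and for every $s\in\mc S$ the two orbits $\tilde x_s^\pm(t)\in\mc W_s^\pm$ that leave $s$ under the reversed flow $\dot x=-\nabla U+\ell$ converge to local minima.} Let $\tilde m_s^\pm$ be their limits, and take
\[
 w_s^\pm=\exp\int_{-\infty}^{\infty}\diver\ell\bigl(\tilde x_s^\pm(t)\bigr)\dd t .
\]
The integral converges because $\diver\ell$ vanishes on $\mc C_0$, by Lemma~\ref{lem:linear}.
\end{description}
For $u:\mc M_0\to\bb R$, put $u_s^\pm=w_s^\pm u(\tilde m_s^\pm)$. For distinct valleys $\mc W,\mc W'$ at the same height, let $\msf c(\mc W,\mc W')$ be the sum of $c_su_s^\pm$ over all $(s,\pm)$ with $\mc W_s^\pm=\mc W$ and $\mc W_s^\mp=\mc W'$. The \emph{balance equations} are
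\begin{equation}\label{eq:balance}
 \sum_{\mc W'}\msf c(\mc W,\mc W')=\sum_{\mc W'}\msf c(\mc W',\mc W)\qquad\text{for every valley }\mc W .
\end{equation}

\begin{lemma}\label{lem:balance}
For any minima $\tilde m_s^\pm\in\mc W_s^\pm$ and weights $w_s^\pm>0$, the solutions of \eqref{eq:balance} are the multiples of one positive function $u$. In case \textup{(G)}, $u\equiv1$.
\end{lemma}
\begin{proof}
We claim that the equations of the valleys strictly inside a valley $\mc W$ determine $u$ on $\mc M_0\cap\mc W$ as a multiple $t_{\mc W}u_{\mc W}$ of a positive function. This is clear if $\mc W$ contains a single minimum. Suppose that it holds at height $h$. Since $\msf c(\mc W,\cdot)$ depends only on the values of $u$ in $\mc W$, the equations of a cluster at height $h$ say that $(t_{\mc W})$ is stationary for an irreducible finite chain. So the claim holds just above $h$. For large $h$, one valley contains all the minima.
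\end{proof}

Fix this $u$, and define
\[
 \varpi(m)=\frac{u(m)}{\sqrt{\det\nabla^2U(m)}},\qquad
 \varpi(\mc M)=\sum_{m\in\mc M}\varpi(m),\qquad
 \pi_{\mc M}=\sum_{m\in\mc M}\frac{\varpi(m)}{\varpi(\mc M)}\,\delta_m .
\]
For $D>0$, let $\ms V_D=\{\mc M(\mc W):\mc W\text{ has depth }D\}$. We identify a valley of depth $D$ with $\mc M(\mc W)$. The map $D\mapsto\ms V_D$ is left-continuous and piecewise constant. It equals $\ms V^{(1)}$ for small $D$ and has one element for large $D$. Let $D_1<\dots<D_{\mf q}$ be its jump points.

Extend $f:\ms V_D\to\bb R$ to the other valleys in the clusters that meet $\ms V_D$ as follows. Set $f=0$ on valleys of depth greater than $D$, and require $\sum_{\mc W'}\msf c(\mc W,\mc W')[f(\mc W')-f(\mc W)]=0$ at valleys of depth less than $D$. The extension is unique by the maximum principle. Define
\begin{equation}\label{eq:GD}
 \mf G_Df(\mc W)=\frac1{\varpi(\mc M(\mc W))}\sum_{\mc W'}\msf c(\mc W,\mc W')\bigl[f(\mc W')-f(\mc W)\bigr],\qquad\mc W\in\ms V_D .
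\end{equation}
This is the generator of a chain that crosses shallower valleys instantaneously and is killed on entering a deeper one.

\begin{theorem}\label{thm:explicit}
Suppose that Assumptions~\ref{ass:alg}, \ref{ass:conc} and~\ref{ass:U} hold, together with \textup{(G)} or \textup{(NG)}.
\begin{enumerate}
\item The full $\Gamma$-expansion \eqref{eq:expansion} holds along the whole family, where $\theta^{(p)}_\eps=e^{D_p/\eps}$ and $\mc J^{(p)}$ is the lift of $\mf J_{\mf G_{D_p}}$ for $1\le p\le\mf q$.
\item If, in addition, both orbits leaving each $s\in\mc S$ under $\phi_t$ converge to local minima, then a complete metastable hierarchy with these scales exists along the whole family.
\end{enumerate}
\end{theorem}

Part (1) needs no condition on the orbits of $\phi_t$ because the functional depends on the total rate of descent to deeper valleys, and not on where the process lands.

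\section{Applications}\label{sec:appl}

\subsection{Gibbsian Langevin dynamics}
Let $U_0$ be a smooth Morse function on $\bb R^n$ with $\min U_0=0$. The underdamped dynamics is
\[
 \dd q=p\dd t,\qquad \dd p=-(\nabla U_0(q)+p)\dd t+\sqrt{2\eps}\dd B,
\]
where $q\cdot\nabla U_0/|q|\to\infty$ at infinity. The third-order dynamics is
\[
 \dd q=p\dd t,\qquad\dd p=(r-\nabla U_0(q))\dd t,\qquad\dd r=-(p+r)\dd t+\sqrt{2\eps}\dd B,
\]
where $q\cdot\nabla U_0\ge c(|q|^2+U_0)$ for large $|q|$ and $|\nabla U_0|^2=o\bigl((1+U_0)(1+q\cdot\nabla U_0)\bigr)$ at infinity. These are conditions (UD) and (TD) of \cite{KS}.

\begin{corollary}
The underdamped dynamics, the third-order dynamics, and every overdamped model with $\diver\ell=0$ have the full $\Gamma$-expansion of Theorem~\ref{thm:explicit}\textup{(1)}. With $u\equiv1$,
\begin{equation}\label{eq:dirichlet}
 \mf J_{\mf G_D}(\omega)=\min_f\sum_{s\in\mc S}c_s\bigl[f(\mc W_s^+)-f(\mc W_s^-)\bigr]^2 ,
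\end{equation}
where $f$ runs over the functions on valleys that equal $\sqrt{\omega/\varpi}$ at depth $D$ and vanish at greater depths.
\end{corollary}
\begin{proof}
Assumptions~\ref{ass:alg} and~\ref{ass:conc} hold by \cite[Lemmas~C.1--C.3]{KS}, for the third-order dynamics after the substitution $r\mapsto r-\nabla U_0(q)$. This substitution preserves $\sig$, volume and the equilibria, and it transports $\mc I_\eps$. In the original coordinates take $U=U_0+|p|^2/2$ and $U=U_0+(|p|^2+|r|^2)/2$, respectively. Then $\ell=(-p,\nabla U_0)$ and $\ell=(-p,\nabla U_0-r,p)$, so (G) holds. Finally, $\msf c$ is symmetric, so $\mf G_D$ is self-adjoint in $\ell^2(\varpi)$. Hence $\mf J_{\mf G_D}(\omega)=\langle f,-\mf G_Df\rangle_\varpi$ with $f=\sqrt{\omega/\varpi}$. This is the energy of the harmonic extension of $f$, which is \eqref{eq:dirichlet}.
\end{proof}

If $-\lambda$ is the negative eigenvalue of $\nabla^2U_0$ at a saddle, then $\mu_s$ is the positive root of $\mu^2+\mu=\lambda$ for the underdamped dynamics, and of $(\mu^2-\lambda)(\mu+1)+\mu=0$ for the third-order dynamics.

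\subsection{A non-Gibbsian double well}
Suppose that (NG) holds, with two minima $m_\pm\in\mc W_s^\pm$, one separating saddle $s$, and $U(m_+)\ge U(m_-)$. Then $\mf q=1$. By \eqref{eq:GD}, the reduced chain leaves $m_+$ at the rate, in the original time,
\[
 \frac{\mu_s}{2\pi}\sqrt{\frac{\det\nabla^2U(m_+)}{|\det\nabla^2U(s)|}}\,
 \exp\Bigl(\int_{-\infty}^\infty\diver\ell(\tilde x_s^+(t))\dd t\Bigr)\,e^{-(U(s)-U(m_+))/\eps}.
\]
This is the rate predicted in \cite{BR}.

\section{Local estimates}\label{sec:local}

Set $T_\eps=\eps^{-1/4}$. We write \emph{w.h.p.} for ``with probability tending to one, uniformly over the stated initial points''. The first lemma is standard.

\begin{lemma}[Trapping]\label{lem:trap}
Let $A$ be compact, with $\phi_T(A)\subset\operatorname{int}A$ for some $T>0$. Let $N$ be a neighborhood of $\bigcup_{0\le t\le T}\phi_t(A)$. For some $c>0$, the process started in $A$ stays in $N$ until time $e^{c/\eps}$ w.h.p.
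\end{lemma}
\begin{proof}
Fix a small $\delta>0$. By Gronwall's lemma and the exponential martingale inequality, $\bb P_x(\sup_{t\le T}|X_t-\phi_t(x)|>\delta)\le e^{-2c/\eps}$ for $x\in A$. Outside this event the process stays in $N$ and is back in $A$ at time $T$. Take a union bound over consecutive time intervals.
\end{proof}

Apply the lemma to small ellipsoids around $m\in\mc M_0$. It shows that the process started in a compact subset of the basin of $m$ lies in any given neighborhood of $m$ from some fixed time until $e^{c/\eps}$, w.h.p.

\begin{lemma}[Occupation]\label{lem:occ}
Let $A$ be compact and let $N$ be a neighborhood of $\mc M_0$. For small $\eps$, all $\theta>0$ and all $x\in A$,
\[
 K_\theta W(x)\le C(\eps+\theta^{-1}),\qquad K_\theta(x,N^c)\le C|\log\eps|\,(\eps+\theta^{-1}).
\]
If $t_\eps\succ|\log\eps|$, the process started in $A$ reaches $N$ before time $t_\eps$ w.h.p.
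\end{lemma}
\begin{proof}
For small $\eps$ we have $\mc L_\eps V\le-W/2+C\eps$. It\^o's formula for $e^{-t/\theta}V(X_t)$, with localization, gives the first bound. Hence the complement of any neighborhood of $\mc C_0$ has $K_\theta(x,\cdot)$-mass at most $C(\eps+\theta^{-1})$.

It remains to treat an unstable equilibrium, which we place at the origin. Put $\msf B=Db(0)$, and split $y=y_s+y_u$ along the stable and unstable subspaces. Choose positive definite quadratic forms $N_s(y_s)$ and $N_u(y_u)$ with
\begin{equation}\label{eq:forms}
 \msf By\cdot\nabla N_s\le-c|y_s|^2,\qquad\msf By\cdot\nabla N_u\ge c|y_u|^2 .
\end{equation}
The stable subspace does not contain $\mf H$, so $a(0):\nabla^2N_u>0$. For small $\delta>0$, the form $\psi=N_u-\delta N_s$ therefore satisfies $\mc L_\eps\psi\ge c(|y|^2+\eps)$ in a ball $B(0,2r)$.

Let $\Theta(t)=\operatorname{arsinh}(t/M\eps)$. Then $\Theta'(t)=(t^2+M^2\eps^2)^{-1/2}$ and $|\Theta''|\le\Theta'/(M\eps)$. For large fixed $M$,
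\[
 \mc L_\eps\Theta(\psi)\ge\Theta'(\psi)\bigl[c(|y|^2+\eps)-C|y|^2/M\bigr]\ge c'>0\qquad\text{in }B(0,2r).
\]
Let $\zeta$ be a cutoff equal to one on $B(0,r)$ and supported in $B(0,2r)$, and put $\vph=\zeta\,\Theta(\psi)$. Since $|\Theta(\psi)|\le C|\log\eps|$ and $\eps\Theta'\le1/M$,
\[
 \mc L_\eps\vph\ge c'\zeta-C|\log\eps|\,\one_{\{r\le|y|\le2r\}} .
\]
On the other hand, $K_\theta\mc L_\eps\vph=(K_\theta\vph-\vph)/\theta\le C|\log\eps|/\theta$. The annulus has mass at most $C(\eps+\theta^{-1})$, so the second bound follows. The last assertion follows from $K_\theta(x,N)\le\bb E_xe^{-\tau_N/\theta}$ with $\theta=t_\eps$, where $\tau_N$ is the hitting time of $N$.
\end{proof}

The next proof is a coupling by change of measure with a singular feedback, in the manner of Wang \cite{Wang} and Guillin and Wang \cite{GW}.

\begin{lemma}[Mixing in a well]\label{lem:mix}
If $A$ is a compact subset of the basin of $m\in\mc M_0$, then
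\[
 \sup_{x,y\in A}\|P_{T_\eps}(x,\cdot)-P_{T_\eps}(y,\cdot)\|_{\rm TV}\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
Let $m=0$ and $\msf B=Db(0)$. With a cutoff $\zeta$ equal to one near $0$ and a small $r$, set
\[
 \hat b(x)=\msf Bx+\zeta(x/r)(b(x)-\msf Bx),\qquad\hat\sig(x)=\sig(0)+\zeta(x/r)(\sig(x)-\sig(0)).
\]
Then $\hat b-\msf Bx$ takes values in $\mf H$ and has Lipschitz constant $O(r)$. The matrix $\hat\sig$ is Lipschitz, has range $\mf H$, and has a bounded pseudoinverse. By trapping, it suffices to prove the assertion for the semigroup $\hat P_t$ with these coefficients, at time $T_\eps-O(1)$. A quadratic Lyapunov function for $\msf B$ shows that two solutions driven by the same noise satisfy $\bb E|X_t-Y_t|^2\le Ce^{-ct}|X_0-Y_0|^2$. It is therefore enough to prove
\begin{equation}\label{eq:grad}
 \|\hat P_1(x,\cdot)-\hat P_1(y,\cdot)\|_{\rm TV}\le C\eps^{-1/2}|x-y| .
\end{equation}

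Let $\Pi$ be the orthogonal projection onto $\mf H$, and put $\msf Q_s=\int_0^se^{-t\msf B}\Pi e^{-t\msf B\T}\dd t$. This matrix is positive definite by controllability, and $\msf Q_s'=\Pi-\msf B\msf Q_s-\msf Q_s\msf B\T$. We claim that
\begin{equation}\label{eq:gram}
 \|\msf Q_s\|\le Cs,\qquad h\cdot\msf Q_s^{-1}h\le C|h|^2/s\qquad(h\in\mf H,\ 0<s\le1).
\end{equation}
The first bound is clear. By Cayley--Hamilton, each component of $p(\tau)=\Pi e^{-s\tau\msf B\T}\xi$ solves a monic linear equation of order $d$ whose coefficients are continuous in $s\in[0,1]$. By compactness, $|p(0)|^2\le C\int_0^1|p|^2\dd\tau$, that is, $s|\Pi\xi|^2\le C\,\xi\cdot\msf Q_s\xi$. Since $h\cdot\msf Q_s^{-1}h=\sup_\xi(\xi\cdot h)^2/(\xi\cdot\msf Q_s\xi)$, the second bound follows.

Let $X$ solve the modified equation from $x$. On $[0,1)$ define $Y$, with $Y_0=y$ and $Z=Y-X$, by
\[
 \dd Y=[\hat b(X)+\msf BZ-w]\dd t+\sqrt{2\eps}\,\hat\sig(Y)\dd B,\qquad w_t=\Pi\msf Q_{1-t}^{-1}Z_t .
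\]
Put $N_t=Z_t\cdot\msf Q_{1-t}^{-1}Z_t$. By the equation for $\msf Q_s'$, the drift of $N$ is $-|w|^2$ plus the It\^o correction. By \eqref{eq:gram}, this correction is at most $C\eps|Z|^2/(1-t)\le C\eps N_t$. Gronwall's lemma gives
\[
 \bb EN_t+\bb E\int_0^t|w|^2\dd s\le C|x-y|^2,\qquad\bb E|Z_t|^2\le C(1-t)|x-y|^2 .
\]
The drift of $Y$ differs from $\hat b(Y)$ by a vector in $\mf H$ of size at most $C|Z|+|w|$. By Girsanov's theorem, the law of $Y_t$ has relative entropy at most $C|x-y|^2/\eps$ with respect to $\hat P_t(y,\cdot)$. Apply Pinsker's inequality to a bounded continuous test function and let $t\uparrow1$. Since $Z_t\to0$, we obtain \eqref{eq:grad}.
\end{proof}

\section{Existence of the hierarchy}\label{sec:exist}

The kernels $K_\theta$ commute and satisfy the resolvent identity
\begin{equation}\label{eq:resid}
 \theta K_\theta-\theta'K_{\theta'}=(\theta-\theta')K_\theta K_{\theta'} .
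\end{equation}
In particular $\|K_\theta-K_{\theta'}K_\theta\|\le2\theta'/\theta$, in the operator norm on bounded functions. By the strong Markov property, for every stopping time $\tau\le t$,
\begin{equation}\label{eq:stop}
 |K_\theta f(x)-\bb E_xK_\theta f(X_\tau)|\le2\|f\|_\infty\,t/\theta .
\end{equation}

Let $\ms V$ be a family of disjoint nonempty subsets of $\mc M_0$, and let $\Delta_{\ms V}$ be the complement of $\bigcup_{\mc M\in\ms V}\mc E(\mc M)$. We say that $\ms V$ is \emph{settled at scale $\alpha$} if the following hold for every $\theta\succ\alpha$.
\begin{enumerate}[label=(S\arabic*)]
\item For each $\mc M\in\ms V$, $\sup_{x,y\in\mc E(\mc M)}\|K_\theta(x,\cdot)-K_\theta(y,\cdot)\|_{\rm TV}\to0$.
\item $\sup_{x\in\mc E(\mc M_0)}K_\theta(x,\Delta_{\ms V})\to0$.
\end{enumerate}
By Lemmas~\ref{lem:occ} and~\ref{lem:mix} and \eqref{eq:stop}, the family $\ms V^{(1)}$ is settled at scale $T_\eps$.

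Pick $m_{\mc M}\in\mc M$ for each $\mc M\in\ms V$, and put $\msf k^\eps_\theta(\mc M,\mc N)=K_\theta(m_{\mc M},\mc E(\mc N))$.

\begin{lemma}\label{lem:step}
Let $\ms V$ be settled at scale $\alpha$, let $\theta\succ\alpha$, and suppose that $\msf k^\eps_\theta$ converges to an invertible matrix $\msf k$. Then $\mf L=I-\msf k^{-1}$ is a Markov generator, and \eqref{eq:resconv} holds for $(\theta,\ms V,\mf L)$. The family $\ms V'$ of unions of closed classes of $\mf L$ is settled at scale $\theta$. Moreover, there is a scale $\beta\succ\theta$ with $K_\beta(m,\mc E(\mc M'))\to1$ whenever $m\in\mc M'\in\ms V'$.
\end{lemma}
\begin{proof}
For $\theta',\theta''\succ\alpha$, conditions (S1) and (S2) give
\begin{equation}\label{eq:compose}
 K_{\theta'}K_{\theta''}f(x)=\sum_{\mc N\in\ms V}K_{\theta'}(x,\mc E(\mc N))\,K_{\theta''}f(m_{\mc N})+o(1),
\end{equation}
uniformly in $x\in\mc E(\mc M_0)$ and $|f|\le1$. Fix $L>0$, and let $\msf k_L$ be a limit point of $\msf k^\eps_{L\theta}$. It is stochastic by (S2). By \eqref{eq:resid} and \eqref{eq:compose},
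\[
 L\msf k_L-\msf k=(L-1)\,\msf k\,\msf k_L .
\]
Multiplying on the left by $\msf k^{-1}=I-\mf L$ gives $(I-L\mf L)\msf k_L=I$. So the limit point is unique, and (S1) yields \eqref{eq:resconv}. As $\mf L=\lim_{L\downarrow0}(\msf k_L-I)/L$, it is a Markov generator.

As $L\to\infty$, each row $\msf k_L(\mc M,\cdot)$ loses all mass on the transient states. If $\mc M$ lies in a closed class, the row converges to the invariant law of that class. Let $\theta'\succ\theta$. For fixed $L$ and $x\in\mc E(\mc M)$, we have by \eqref{eq:compose}
\[
 K_{\theta'}f(x)=K_{L\theta}K_{\theta'}f(x)+o(1)=\sum_{\mc N}\msf k_L(\mc M,\mc N)K_{\theta'}f(m_{\mc N})+o(1).
\]
Letting $L\to\infty$ gives (S1) for $\ms V'$. With the kernels in the other order,
\[
 K_{\theta'}(x,\Delta_{\ms V'})\le\max_{\mc N\in\ms V}K_{L\theta}(m_{\mc N},\Delta_{\ms V'})+o(1),\qquad x\in\mc E(\mc M_0).
\]
The right side converges to the largest mass that a row of $\msf k_L$ gives to the transient states. This gives (S2). Finally, $K_{L\theta}(m,\mc E(\mc M'))\to1$ for each fixed $L$, because the class is closed. Take $\beta=L_\eps\theta$ with $L_\eps\to\infty$ slowly enough.
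\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|\mc M_0|=1$, take $\mf q=0$. Otherwise, suppose that along the current subsequence a family $\ms V$ with $|\ms V|\ge2$ is settled at scale $\alpha$, and that
\[
 d_\eps(\theta)=\max_{\mc M\in\ms V}\bigl[1-\msf k^\eps_\theta(\mc M,\mc M)\bigr]
\]
satisfies $d_\eps(\beta)\to0$ for some $\beta\succ\alpha$. By trapping, this holds for $\ms V^{(1)}$ with $\alpha=T_\eps$ and $\beta=1/\eps$.

Fix $\eps$. The function $d_\eps$ is continuous by \eqref{eq:resid}. As $\theta\to\infty$, the measures $K_\theta(x,\cdot)$ are tight by Lemma~\ref{lem:occ}, and their limit points are invariant. Hence they converge to $\pi_\eps$. The wells are disjoint continuity sets of $\pi_\eps$, so $\lim_{\theta\to\infty}d_\eps(\theta)\ge1/2$. For small $\eps$ we can therefore choose $\theta_\eps\ge\beta_\eps$ with $d_\eps(\theta_\eps)=1/4$.

Pass to a subsequence along which $\msf k^\eps_{\theta_\eps}$ converges. The limit is stochastic, and its smallest diagonal entry is $3/4$. It is thus diagonally dominant, hence invertible, and it differs from $I$. Lemma~\ref{lem:step} provides a nonzero generator satisfying \eqref{eq:resconv}. It also provides the inductive hypothesis for $\ms V'$ with $\alpha=\theta_\eps$. Since $|\ms V'|<|\ms V|$, the construction stops after finitely many steps. The expansion follows from Theorem~\ref{thm:KS}.
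\end{proof}

\section{Currents across saddles}\label{sec:current}

From now on Assumption~\ref{ass:U} holds. Let $\Phi$ be the standard normal distribution function.

\subsection{The dynamics near a saddle}

\begin{lemma}\label{lem:linear}
The critical points of $U$ are the equilibria, and $U$ is strictly decreasing along all other orbits. At an equilibrium, $\diver\ell=0$, and $\nabla^2U$ is positive definite on the stable subspace and negative definite on the unstable subspace.
\end{lemma}
\begin{proof}
Differentiating $\ms H(x,\nabla U)=0$ gives $\nabla^2U\,b+Db\T\nabla U+2\nabla^2U\,a\nabla U=0$. So $b=0$ at critical points. We have $b\cdot\nabla U=-|\sig\T\nabla U|^2$. If $U$ is constant along a piece of orbit, then $\eta=\nabla U$ is orthogonal to $\mf H$ there, and $\dot\eta=-Db\T\eta=-\msf\Omega\T\eta$. Repeated differentiation shows that $\eta$ is orthogonal to every $\msf\Omega^j\mf H$, so $\eta=0$. This proves the first sentence.

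At an equilibrium, put $\msf B=Db$ and $\msf H=\nabla^2U$. A second differentiation gives
\begin{equation}\label{eq:HB}
 \msf H\msf B+\msf B\T\msf H=-2\msf Ha\msf H .
\end{equation}
Multiplying by $\msf H^{-1}$ and taking the trace gives $\diver\ell=0$. By \eqref{eq:HB}, the first paragraph applies to the drift $\msf By$ and the function $\frac12y\cdot\msf Hy$. This function thus strictly decreases along $e^{t\msf B}y$ for $y\ne0$, which gives the signs.
\end{proof}

It follows that Lemma~\ref{lem:trap} applies to $\mc W\cap\{U\le h'\}$ when $\mc W$ is a valley and $h'$ is a regular value below its height. So the process started in a compact subset of $\mc W$ stays in a compact subset of $\mc W$ for an exponentially long time, w.h.p.

Let $s\in\mc S$, with matrices $\msf B,\msf H$ and $\mu=\mu_s$. Let $\msf B\T e=\mu e$. The hyperplane $e^\perp$ is the stable subspace and does not contain $\mf H$, so we may normalize $e=e_s$ by $e\cdot ae=\mu$. Then \eqref{eq:HB} gives $e\cdot\msf H^{-1}e=-1$. Since $\msf H$ is positive definite on $e^\perp$,
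\begin{equation}\label{eq:ridge}
 U(s+y)\ge U(s)+c|y|^2-C(e\cdot y)^2\qquad\text{for small }y .
\end{equation}
We choose the sign of $e$ so that $\mc W_s^\pm$ lies locally in $\{\pm e\cdot y>0\}$. Put $\tilde v=-\msf H^{-1}e$, so that $e\cdot\tilde v=1$ and $\tilde v\cdot\msf H\tilde v=-1$.

For elliptic noise, results like the next one are due to Kifer \cite{Kifer} and Bakhtin \cite{Bakhtin}.

\begin{lemma}\label{lem:exit}
Let $r$ be small, and let $x^\pm\in\mc W_s^\pm$ be the points where the local unstable manifold of $s$ meets $\partial B(s,r)$. For fixed $\xi$, the process started at $s+\sqrt\eps\,\xi$ leaves $B(s,r)$ before time $T_\eps$ w.h.p. Its exit point converges in law to $\Phi(e\cdot\xi)\delta_{x^+}+\Phi(-e\cdot\xi)\delta_{x^-}$.
\end{lemma}
\begin{proof}
The time bound follows from Lemma~\ref{lem:occ}. Write $y=x-s$ and $\psi=(e\cdot y)^2-MN_s(y_s)$, with $N_s$ as in \eqref{eq:forms}. Choose $M$ large and then $r$ small. Then $b\cdot\nabla\psi\ge c|y|^2$ in the closed ball, and $b\cdot y>0$ on the cone $\{\psi\ge0\}$ minus its vertex. The set $\{\psi>0\}$ has two halves, distinguished by the sign of $e\cdot y$.

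For fixed $t$, $(X_t-s)/\sqrt\eps$ converges in law to the solution $\xi_t$ of $\dd\xi_t=\msf B\xi_t\dd t+\sqrt2\,\sig\dd B_t$ with $\xi_0=\xi$. As $t\to\infty$, the stable part of $\xi_t$ is tight, and $e^{-\mu t}\,e\cdot\xi_t$ converges to a normal variable with mean $e\cdot\xi$ and variance one. So $\psi(\xi_t)\to\infty$ in probability, and the two halves have limiting probabilities $\Phi(\pm e\cdot\xi)$.

For small $\beta$ and large $L_0$, in the part of the ball where $\psi\ge L_0\eps$,
\[
 \mc L_\eps e^{-\beta\psi/\eps}=\frac\beta\eps e^{-\beta\psi/\eps}\bigl[-b\cdot\nabla\psi-\eps a:\nabla^2\psi+\beta|\sig\T\nabla\psi|^2\bigr]\le0 .
\]
From a point with $\psi\ge L\eps$, the process therefore changes halves before leaving the ball with probability at most $e^{-\beta(L-L_0)}$. So, for any fixed $r'<r$, it reaches $\partial B(s,r')$ in the half $\pm$ with probability $\Phi(\pm e\cdot\xi)+o(1)$.

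From there it follows the flow, which stays in that half and crosses $\partial B(s,r)$ transversally after a bounded time. As $r'\to0$, any limit of these crossing points has its whole backward orbit in the closed half-cone within the ball. By the stable manifold theorem it equals $x^\pm$.
\end{proof}

\subsection{The current}
Fix $R\ge2\max_{\mc C_0}U+3$ and put $O=\{U<R\}$. The formal adjoint of $\mc L_\eps$ in $L^2(e^{-U/\eps}\dd x)$ is
\[
 \mc L_\eps^*=\tilde{\mc L}_\eps+\diver\ell,\qquad\tilde{\mc L}_\eps=(-a\nabla U+\ell)\cdot\nabla+\eps a:\nabla^2 .
\]
Given data $(\tilde m_s^\pm,w_s^\pm)$, a sequence of functions $u_\eps\in C^\infty(O)$ is a \emph{prefactor} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item $\mc L_\eps^*u_\eps=0$, $0<u_\eps\le1$ and $|\nabla u_\eps|\le C/\eps$.
\item For $m\in\mc M_0$ and all $\xi$, $u_\eps(m+\sqrt\eps\,\xi)\to u(m)$, where $u:\mc M_0\to\bb R$ is not identically zero.
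\item For $s\in\mc S$, the functions $\hat u_\eps(\xi)=u_\eps(s+\sqrt\eps\,\xi)$ satisfy $|\nabla\hat u_\eps|\le C(1+|\xi|)$ for $\sqrt\eps|\xi|\le c$. They converge in $C^2_{\rm loc}$ to a function $\hat u$ with $\hat u(t\tilde v+\xi)\to w_s^\pm u(\tilde m_s^\pm)=u_s^\pm$ as $t\to\pm\infty$, for every $\xi$.
\end{enumerate}
In case (G), $u_\eps\equiv1$ is a prefactor.

\begin{lemma}\label{lem:current}
Let $u_\eps$ be a prefactor and let $\mc W$ be a valley at height $h\le R-2$. Let $\Sigma$ be the set of separating saddles adjacent to $\mc W$, with sides labelled so that $\mc W=\mc W_s^+$. There are $\chi_\eps\in C_c^\infty(O;[0,1])$, supported in $\mc W\cup\{U\ge h-C\eps\}$ and eventually equal to one on each compact subset of $\mc W$, with the following property. If $|F_\eps|\le1$ and
\begin{equation}\label{eq:profile}
 F_\eps(s+\sqrt\eps\,\xi)\to F_s^+\Phi(e_s\cdot\xi)+F_s^-\Phi(-e_s\cdot\xi)\qquad(s\in\Sigma,\ \xi\in\bb R^d),
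\end{equation}
then
\[
 \frac{e^{h/\eps}}{(2\pi\eps)^{d/2}}\int F_\eps\,\mc L_\eps^*(\chi_\eps u_\eps)\,e^{-U/\eps}\dd x\longrightarrow\sum_{s\in\Sigma}c_s\bigl(u_s^+F_s^--u_s^-F_s^+\bigr).
\]
\end{lemma}
\begin{proof}
\emph{The cutoff.} By the Morse lemma, $\{U\le h\}$ coincides with $\overline{\mc W}$ near each point of $\overline{\mc W}\setminus\Sigma$. Fix a small $r$. Then $\{U\le h\}\setminus\bigcup_{s\in\Sigma}B(s,r)$ is the disjoint union of a compact set $A_1\subset\overline{\mc W}$ and a compact set $A_0$ disjoint from $\overline{\mc W}$. Choose $\chi_1\in C_c^\infty(O;[0,1])$ equal to one near $A_1$ and zero near $A_0$. Choose a smooth nondecreasing $\chi_0$ equal to zero on $(-\infty,-1]$ and one on $[1,\infty)$. With cutoffs $\zeta_s$ equal to one on $B(s,r)$ and supported in $B(s,2r)$, set
\[
 \chi_\eps=\sum_{s\in\Sigma}\zeta_s\,\chi_0\Bigl(\frac{e_s\cdot(x-s)}{\sqrt\eps}\Bigr)+\Bigl(1-\sum_{s\in\Sigma}\zeta_s\Bigr)\chi_1 .
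\]
By \eqref{eq:ridge}, $\chi_\eps$ has the stated properties. Moreover, there is $\delta>0$ such that, for small $\eps$, it is locally constant on $\{U<h+\delta\}$ outside the balls $B(s,r)$.

We have $\mc L_\eps^*(\chi_\eps u_\eps)=u_\eps\tilde{\mc L}_\eps\chi_\eps+2\eps a\nabla u_\eps\cdot\nabla\chi_\eps$. So the region outside the balls contributes $O(\eps^{-C}e^{-\delta/\eps})$. In $B(s,r)$, put $x=s+\sqrt\eps\,\xi$. The integrand is supported in $|e\cdot\xi|\le1$. By \eqref{eq:ridge} and (P3), it is dominated there by $C(1+|\xi|)e^{-c|\xi|^2}$. The contribution of $s$ therefore converges to $(2\pi)^{-d/2}I$, where
\[
 I=\int F\,\tilde{\mc A}(\chi\hat u)\,g\dd\xi,\qquad g=e^{-\xi\cdot\msf H\xi/2},\qquad\chi=\chi_0(e\cdot\xi).
\]
Here $F$ is the right side of \eqref{eq:profile}. Also, $\msf L=D\ell(s)$, and $\mc A$ and $\tilde{\mc A}$ are the operators $a:\nabla^2+(-a\msf H\xi\mp\msf L\xi)\cdot\nabla$, with the upper sign for $\mc A$.

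\emph{The Gaussian integral.} We have $\mc AF=0$ because $e\cdot ae=\mu$. We have $\tilde{\mc A}\hat u=0$ by (P1) and (P3). Also $\diver(g\msf L\xi)=0$ by \eqref{eq:HB}. Hence the vector field
\[
 \mathbf j=g\,\bigl[\hat u\,a\nabla F-F\,a\nabla\hat u-F\hat u\,\msf L\xi\bigr]
\]
is divergence free, and
\[
 gF\tilde{\mc A}(\chi\hat u)=-\nabla\chi\cdot\mathbf j+\diver(gF\hat u\,a\nabla\chi).
\]
All terms have Gaussian decay on slabs $|e\cdot\xi|\le t$. So the flux $J(F)=\int\delta(e\cdot\xi-t)\,e\cdot\mathbf j\dd\xi$ does not depend on $t$, and $I=-J(F)$.

On the hyperplane $e\cdot\xi=t$, write $\xi=t\tilde v+\xi'$ with $\xi'\in e^\perp$. Then $\xi\cdot\msf H\xi=-t^2+\xi'\cdot\msf H\xi'$. Since $e\cdot\msf H^{-1}e=-1$, we have $|e|^2\det(\msf H|_{e^\perp})=|\det\msf H|$. Therefore
\[
 \mu\,\Phi'(t)\int\delta(e\cdot\xi-t)\,g\dd\xi=(2\pi)^{d/2}c_s\eqqcolon C_s .
\]
Let $\langle\hat u\rangle_t$ be the average of $\hat u(t\tilde v+\xi')$ under the Gaussian law $\propto e^{-\xi'\cdot\msf H\xi'/2}$ on $e^\perp$. For $F=\Phi(e\cdot\xi)$ we obtain
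\[
 J(\Phi)=C_s\langle\hat u\rangle_t+\Phi(t)J(1)\qquad\text{for all }t .
\]
Letting $t\to-\infty$ gives $J(\Phi)=C_su_s^-$. Letting $t\to+\infty$ then gives $J(1)=C_s(u_s^--u_s^+)$. By linearity, $I=C_s(u_s^+F_s^--u_s^-F_s^+)$.
\end{proof}

For $F_\eps\equiv1$ the integral in the lemma vanishes, because $\mc L_\eps1=0$. So the function $u$ in (P2) solves \eqref{eq:balance}. By Lemma~\ref{lem:balance}, it is a positive multiple of the function fixed in Section~\ref{ssec:explicit}. This multiple does not affect $\mf G_D$ or $\pi_{\mc M}$.

\subsection{Identification of the limits}

\begin{proposition}\label{prop:identify}
Suppose that a prefactor exists along a sequence, for some data $(\tilde m_s^\pm,w_s^\pm)$. Then a complete hierarchy with scales $e^{D_p/\eps}$ exists along a subsequence, and $\mc J^{(p)}$ is the lift of $\mf J_{\mf G_{D_p}}$. Under the hypothesis of Theorem~\ref{thm:explicit}\textup{(2)}, its generators depend only on the model and the data.
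\end{proposition}
\begin{proof}
We argue by induction on $p$. Put $D=D_p$ and $\theta=e^{D/\eps}$, and suppose that $\ms V_D$ is settled at a scale below $\theta$. This holds for $p=1$. Note that $D\le\max_{\mc C_0}U$.

Fix $\mc N\in\ms V_D$, and let $h_0$ be the value of $U$ on $\mc N$. Put $G=\one_{\mc E(\mc N)}$ and $F_\eps=K_\theta G$. Pass to a subsequence along which $F_\eps(m)\to F(m)$ for all $m\in\mc M_0$ and all choices of $\mc N$. By Lemma~\ref{lem:mix} and \eqref{eq:stop}, the convergence is uniform on $\mc E(m)$.

Suppose that $F$ takes a single value on the minima of a valley. Started in a compact subset of the valley, the process comes close to one of these minima before time $T_\eps$ w.h.p., by trapping and Lemma~\ref{lem:occ}. By \eqref{eq:stop}, $F_\eps$ converges to that value locally uniformly in the valley. If this is so for both $\mc W_s^+$ and $\mc W_s^-$, Lemma~\ref{lem:exit} gives \eqref{eq:profile} with these values as $F_s^\pm$.

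Let $\mc W$ be a valley of depth at most $D$ for which \eqref{eq:profile} holds. By \eqref{eq:res},
\begin{equation}\label{eq:tested}
 \int F_\eps\,\mc L_\eps^*(\chi_\eps u_\eps)\,e^{-U/\eps}\dd x=\frac1\theta\int(F_\eps-G)\chi_\eps u_\eps\,e^{-U/\eps}\dd x .
\end{equation}
Apply Lemma~\ref{lem:current} on the left and Laplace's method on the right. This gives
\begin{equation}\label{eq:limit}
 \sum_{s\in\Sigma}c_s(u_s^+F_s^--u_s^-F_s^+)=\one_{\{\mc W\text{ has depth }D\}}\sum_{m\in\mc M(\mc W)}\varpi(m)\bigl[F(m)-G(m)\bigr].
\end{equation}
If $F$ has a constant value $f(\mc W')$ on each valley $\mc W'$ at the height of $\mc W$, then by \eqref{eq:balance} the left side equals $\sum_{\mc W'}\msf c(\mc W,\mc W')[f(\mc W')-f(\mc W)]$.

\emph{Step 1: $F$ vanishes at minima below $h_0$.} Use \eqref{eq:tested} and Lemma~\ref{lem:current} for the valley $\{U<R-2\}$, for which $\Sigma$ is empty. Since $R-2\ge h_0+D$, and $U$ is minimized on the closure of each well only at its center,
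\[
 \int F_\eps\chi_\eps u_\eps\,e^{-U/\eps}\dd x\le\int Ge^{-U/\eps}\dd x+o(\eps^{d/2}e^{-h_0/\eps})\le C\eps^{d/2}e^{-h_0/\eps}.
\]
As $F_\eps\ge0$ and $u>0$, this forces $F(m)=0$ whenever $U(m)<h_0$.

\emph{Step 2: $F$ is constant on the minima of every valley at height $h\le h_0+D$.} We raise $h$ through the critical values. Suppose that the claim holds at a height $h<h_0+D$, and let $f$ be the resulting function on valleys. By Step~1, $f=0$ on the valleys containing a minimum below $h_0$. All other valleys at height $h$ have depth less than $D$, so $f$ is harmonic there for $\msf c$, by \eqref{eq:limit}. Every edge of the graph has positive weight in both directions. By the maximum principle, $f$ is constant on each cluster. So the claim holds up to the next critical value.

\emph{Step 3: the height $h_0+D$.} At this height, $f$ vanishes on valleys of depth greater than $D$ and is harmonic on those of depth less than $D$. On valleys of depth $D$, \eqref{eq:limit} reads $\mf G_Df=f-\one_{\{\mc N\}}$. Thus $F=(I-\mf G_D)^{-1}\one_{\{\mc N\}}$ on the elements of $\ms V_D$ whose minima lie at height $h_0$.

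\emph{Step 4: the generator.} Group the elements of $\ms V_D$ by the height of their minima. By Steps~1 and~3, $\msf k=\lim\msf k_\theta^\eps$ is block triangular, and its diagonal blocks are those of the block diagonal matrix $(I-\mf G_D)^{-1}$. So $\msf k$ is invertible. Lemma~\ref{lem:step} gives \eqref{eq:resconv} with a Markov generator $\mf L=\mf G_D+\mf N$, where $\mf N\ge0$ contains only jumps to lower minima.

Clearly $\mf J_{\mf L}\le\mf J_{\mf G_D}$. Multiplying a test function $f$ by $e^{MU}$ leaves $\mf G_Df/f$ unchanged and sends $\mf Nf/f$ to zero as $M\to\infty$. Hence $\mf J_{\mf L}=\mf J_{\mf G_D}$.

If a cluster contains a valley of depth greater than $D$, its valleys of depth $D$ are transient. Otherwise its valleys of depth $D$, if there are any, form one closed class. The invariant law of this class is proportional to $\varpi$, by \eqref{eq:balance} and \eqref{eq:GD}. So the unions of closed classes are the elements of $\ms V_{D+\delta}$ for small $\delta>0$, and the two definitions of $\pi_{\mc M}$ agree. Since $\ms V_{D+\delta}\ne\ms V_D$, we have $\mf L\ne0$. By Lemma~\ref{lem:step}, $\ms V_{D+\delta}$ is settled at scale $\theta$. This completes the induction.

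\emph{Step 5: uniqueness.} Suppose that the orbits leaving each $s\in\mc S$ converge to minima $m_s^\pm$. By Lemma~\ref{lem:exit} and trapping, \eqref{eq:profile} then always holds, with $F_s^\pm=F(m_s^\pm)$. The difference of two limits $F$ thus solves \eqref{eq:limit} with $G=0$, for every valley of depth at most $D$. Suppose that the difference vanishes at all minima below some height $h_1$. Steps~2 and~3, with $h_1$ in place of $h_0$ and with zero source, show that it vanishes at the minima at height $h_1$. By induction it is zero. So $\msf k$, and hence $\mf L$, is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Every sequence $\eps\to0$ has a subsequence that carries a prefactor. In case (G) take $u_\eps\equiv1$, and in case (NG) use Proposition~\ref{prop:prefactor} below. By Proposition~\ref{prop:identify} and Theorem~\ref{thm:KS}, the expansion holds along a further subsequence, with scales and functionals that do not depend on it. In a metric space this implies $\Gamma$-convergence along the whole family, which proves (1). Under the hypothesis of (2) the generators do not depend on the subsequence either, so \eqref{eq:resconv} holds along the whole family.
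\end{proof}

\section{The non-Gibbsian prefactor}\label{sec:nongibbs}

In this section the model is overdamped. Put $\gamma=\diver\ell$, and let $\tilde\phi_t$ be the flow of $-\nabla U+\ell$. Replacing $\ell$ by $-\ell$ gives another overdamped model, so all preceding lemmas apply to the diffusion $\tilde X$ generated by $\tilde{\mc L}_\eps$. Let $\tilde e_s$ be its analogue of $e_s$. By \eqref{eq:HB}, its linearized drift at $s$ is $\msf H^{-1}\msf B\T\msf H$. So $\tilde v$ is its unstable direction, and $\tilde e_s\cdot\tilde v>0$.

\begin{proposition}\label{prop:prefactor}
Along a subsequence of any sequence, there are functions $u_\eps$ satisfying \textup{(P1)} and \textup{(P2)} such that
\begin{equation}\label{eq:basin}
 u_\eps(x)\longrightarrow u(m)\exp\int_0^\infty\gamma(\tilde\phi_t(x))\dd t,
\end{equation}
locally uniformly for $x\in O$ in the $\tilde\phi$-basin of $m\in\mc M_0$. Condition \textup{(P3)} holds at $s\in\mc S$ as soon as
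\begin{equation}\label{eq:uprofile}
 u_\eps(s+\sqrt\eps\,\xi)\to u_s^+\Phi(\tilde e_s\cdot\xi)+u_s^-\Phi(-\tilde e_s\cdot\xi)\qquad\text{for every }\xi .
\end{equation}
Under \textup{(NG)}, \eqref{eq:uprofile} holds for all $s\in\mc S$.
\end{proposition}
\begin{proof}
\emph{Construction.} Multiply $\ell$ by a cutoff function of $U$, so that it is unchanged in $O$ and vanishes on $\{U\ge R+1\}$. The model remains overdamped. Let $O'=\{U<R+2\}$, a smooth bounded connected domain. The diffusion reflected at $\partial O'$ has a smooth positive stationary density, which we write as $u_\eps e^{-U/\eps}$. Then $\mc L_\eps^*u_\eps=0$ in $O'$, and $\partial_nu_\eps=0$ on $\partial O'$. By the maximum principle and Hopf's lemma, $u_\eps$ attains its maximum in $\{U\le R+1\}$. Normalize this maximum to one.

Interior gradient estimates on balls of radius $\eps$ give (P1). Near a saddle, $\hat u_\eps$ solves an equation with principal part $\Delta$ and drift $O(|\xi|)$. Interior estimates give the gradient bound in (P3) and compactness in $C^2_{\rm loc}$. So \eqref{eq:uprofile} implies (P3).

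Put $A_t=\int_0^t\gamma(\tilde X_{t'})\dd t'$. For every stopping time $\tau$ that exceeds neither $T_\eps$ nor the exit time from $O'$,
\begin{equation}\label{eq:FK}
 u_\eps(x)=\bb E_x\bigl[e^{A_\tau}u_\eps(\tilde X_\tau)\bigr].
\end{equation}

\emph{Bounds on the weight.} Near $x_0\in\mc C_0$ write $y=x-x_0$. We have $|\gamma|\le C|y|$ by Lemma~\ref{lem:linear}. Take $N_s,N_u$ as in \eqref{eq:forms} for the reversed drift, and put $\psi_{x_0}=\sqrt{N_s+\eps}-\sqrt{N_u+\eps}$. This function has bounded gradient and Hessian $O(\eps^{-1/2})$. Since $N/\sqrt{N+\eps}\ge\sqrt N-\sqrt\eps$, in a small fixed ball
\begin{equation}\label{eq:psi}
 |\psi_{x_0}|\le C|y|,\qquad\tilde{\mc L}_\eps\psi_{x_0}\le-c|y|+C\sqrt\eps .
\end{equation}
Let $\Psi=M_2U+M_1\sum_{x_0}\zeta_{x_0}\psi_{x_0}$, where $\zeta_{x_0}$ is a cutoff to that ball. Recall that $\tilde{\mc L}_\eps U=-|\nabla U|^2+\eps\Delta U$. Choosing $M_1$ large and then $M_2$ large gives $e^{-\Psi}\tilde{\mc L}_\eps e^\Psi\le-3|\gamma|+C\sqrt\eps$ on $O'$. As $\Psi$ is bounded uniformly in $\eps$ and $\sqrt\eps\,T_\eps\to0$,
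\begin{equation}\label{eq:moment}
 \bb E_x\exp\Bigl(3\int_0^\tau|\gamma|(\tilde X_t)\dd t\Bigr)\le C .
\end{equation}
Thus events of vanishing probability are negligible in \eqref{eq:FK}.

Suppose also that $x\in B(x_0,r)$ and that $\tau$ does not exceed the exit time from this ball. Then \eqref{eq:psi} gives $\bb E_x|A_\tau|\le Cr+o(1)$. By \eqref{eq:moment} and Cauchy--Schwarz, $\bb E_x|e^{A_\tau}-1|\le C\sqrt r+o(1)$. Hence
\begin{equation}\label{eq:localFK}
 |u_\eps(x)-\bb E_xu_\eps(\tilde X_\tau)|\le C\sqrt r+o(1).
\end{equation}

\emph{Minima.} Pass to a subsequence along which $u_\eps(m)\to u(m)$ for all $m\in\mc M_0$. Given $r$, choose $r'$ so that $\tilde X$ started in $B(m,r')$ stays in $B(m,r)$ until $T_\eps$ w.h.p. By \eqref{eq:localFK} and Lemma~\ref{lem:mix},
\[
 \sup_{B(m,r')}|u_\eps-u(m)|\le C\sqrt r+o(1).
\]
This gives the convergence in (P2). To obtain \eqref{eq:basin}, use \eqref{eq:FK} up to a fixed time at which the flow has entered $B(m,r')$, and let $r\to0$.

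Now start $\tilde X$ at a maximum point of $u_\eps$. By Lemmas~\ref{lem:trap} and~\ref{lem:occ}, it reaches $\bigcup_mB(m,r')$ before time $T_\eps$, without leaving $O'$, w.h.p. By \eqref{eq:FK} and \eqref{eq:moment}, $1\le C(\max u+\sqrt r)$, with $C$ independent of $r$. So $u\not\equiv0$.

\emph{Saddles.} Assume (NG). Apply \eqref{eq:localFK} at $s+\sqrt\eps\,\xi$, with the exit time from $B(s,r)$. By Lemma~\ref{lem:exit}, the exit point converges to a point of the orbit $\tilde x_s^\pm$ with probability $\Phi(\pm\tilde e_s\cdot\xi)$. Near that point, \eqref{eq:basin} gives the limit $w_s^\pm u(\tilde m_s^\pm)\,e^{O(r)}$. Letting $r\to0$ proves \eqref{eq:uprofile}.
\end{proof}

\section{A diffusion without a full expansion}\label{sec:example}

We let one reversed orbit from the separating saddle end at an equilibrium of index two whose unstable plane rotates. The reversed diffusion spends a time of about $\frac12|\log\eps|$ there, so its exit angle turns with $\log\eps$. A source term $\diver\ell$ then converts this angle into a weight.

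\subsection{The model}
Write $x=(y,z)\in\bb R\times\bb C$ and $z=z_1+iz_2=\varrho e^{i\vph}$. Define
\[
 g_-(z)=\tfrac12\varrho^2+\tfrac12\zeta(\varrho)z_2^2,\qquad g_+(z)=g_0(\varrho)-\delta\,\eta(\varrho)\cos\vph ,
\]
with smooth functions chosen as follows. The cutoff $\zeta$ has values in $[0,1]$, compact support, equals one on $[0,1]$, and satisfies $\varrho|\zeta'|\le1$. Then $z\cdot\nabla g_->0$ for $z\ne0$. The function $g_0$ equals $-\varrho^2/2$ on $[0,3]$ and $\varrho^2/2$ for large $\varrho$, and its only positive critical point is a nondegenerate minimum at $4$. The cutoff $\eta\ge0$ is supported in $(3,5)$ and equals one near $4$. For small $\delta>0$, the critical points of $g_+$ are a maximum at $0$, a saddle at $-4$ and a minimum at $4$, all nondegenerate. The difference $g_+-g_-$ has compact support.

Let $\chi$ be smooth, equal to zero on $(-\infty,\frac14]$ and to one on $[\frac12,\infty)$. Let $f$ be a Morse function on $\bb R$, equal to $y^2$ for large $|y|$, whose only critical points are minima at $\pm1$ and a maximum at $0$. We require
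\[
 f(-1)=f(1)+g_+(4),\qquad f'<-\|\chi'\|_\infty\|g_+-g_-\|_\infty\quad\text{on }[\tfrac14,\tfrac12].
\]
Up to an additive constant, set
\[
 U=f(y)+\chi(y)g_+(z)+(1-\chi(y))g_-(z).
\]
There is no critical point with $\frac14\le y\le\frac12$. So $U$ is Morse, with two minima $m_-=(-1,0)$ and $m_+=(1,4)$ of equal height, two saddles $s=(0,0)$ and $(1,-4)$ of index one, and the point $(1,0)$ of index two. We have $U\ge U(s)$ on $\{y=0\}$, and $U(1,-4)<U(s)$. Hence $\mc S=\{s\}$, and we label the sides so that $m_\pm\in\mc W_s^\pm$.

For $\alpha\ge0$, put
\[
 \ell(y,z)=\chi_1(y)\bigl[\alpha\kappa_0(\varrho)+\kappa_1(\varrho)\sin2\vph\bigr]\,(0,iz).
\]
Here $\chi_1\in C_c^\infty((\frac12,\infty))$ equals one on $[\frac34,2]$, $\kappa_0\in C_c^\infty([0,2))$ equals one on $[0,1]$, and $\kappa_1\in C_c^\infty((2,3))$ is nonnegative and not identically zero. On the support of $\ell$, the function $U$ is radial in $z$. So $\ell\cdot\nabla U=0$, and we have an overdamped model with $\gamma=2\chi_1\kappa_1\cos2\vph$. We take $R$ so large that $\ell$ is supported in $O$.

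\subsection{The oscillating weight}
The plane $y=1$ is invariant under $\tilde\phi_t$, and $\dot\varrho=\varrho$ on it for $\varrho\le3$. An orbit from $(1,e^{i\vph})$ reaches $\varrho=2$ at the angle $\vph+\vph_0$, where $\vph_0$ is a constant. Across the annulus $2<\varrho<3$ the angle solves $\dot\vph=\kappa_1\sin2\vph$. It is therefore transformed by a circle map $\Lambda$ with $\tan\Lambda(\vph)=k_0\tan\vph$ for some $k_0>1$. The variational equation shows that
\begin{equation}\label{eq:Lambda}
 \exp\int_0^\infty\gamma\bigl(\tilde\phi_t(1,e^{i\vph})\bigr)\dd t=\Lambda'(\vph+\vph_0),\qquad\Lambda'(\vph)=\frac{k_0}{\cos^2\vph+k_0^2\sin^2\vph}.
\end{equation}
For all angles but one, the orbit converges to $m_+$.

\begin{lemma}\label{lem:osc}
For small $\alpha>0$ there is a nonconstant, continuous, positive, $2\pi$-periodic function $\msf w$ with the following property. Let $\frac\alpha2|\log\eps|\to\vartheta$ modulo $2\pi$ along a sequence, and let $u_\eps$ be given by Proposition~\ref{prop:prefactor}. Then \eqref{eq:uprofile} holds with $u_s^-=u(m_-)$ and $u_s^+=\msf w(\vartheta)u(m_+)$.
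\end{lemma}
\begin{proof}
Start $\tilde X=(Y,Z)$ at $s+\sqrt\eps\,\xi$. As long as $|Z|\le1$, we have $\gamma=0$ and
\[
 \dd Y=\bigl[-f'(Y)-\chi'(Y)(g_+-g_-)(Z)\bigr]\dd t+\sqrt{2\eps}\dd B^0,\qquad
 \dd Z=\msf M(Y)Z\dd t+\sqrt{2\eps}\dd B^1 .
\]
Here $B^0$ and $B^1$ are independent, and, with $i$ acting as a rotation,
\[
 \msf M(y)=\chi(y)\,\msf{Id}-(1-\chi(y))\diag(1,2)+i\alpha\chi_1(y).
\]
All stopping times below are less than $T_\eps$ w.h.p., by Lemma~\ref{lem:occ}.

Let $\tau_1$ be the exit time of $Y$ from $(-\frac14,\frac14)$. Until then $Y$ is autonomous, and $Z$ coincides w.h.p.\ with an independent Ornstein--Uhlenbeck process. We have $\tau_1\to\infty$ in probability. By Lemma~\ref{lem:exit}, $Y_{\tau_1}=\pm\frac14$ with limiting probability $\Phi(\pm\tilde e_s\cdot\xi)$. On either event, $Z_{\tau_1}/\sqrt\eps$ converges in law to the centered Gaussian with covariance $\diag(1,\frac12)$. If $Y_{\tau_1}=-\frac14$, then $u_\eps(\tilde X_{\tau_1})\to u(m_-)$ by \eqref{eq:basin}.

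Suppose that $Y_{\tau_1}=\frac14$. Let $\dot y=-f'(y)$ with $y(0)=\frac14$, and define $t_1$ by $y(t_1)=\frac78$. During the next $t_1$ units of time, $Y$ converges to $y(\cdot)$, and $Z/\sqrt\eps$ converges to the Gaussian process with drift matrix $\msf M(y(t))$. Let $\msf\Sigma_\alpha$ be its covariance at time $t_1$. It depends continuously on $\alpha$. For $\alpha=0$, $\msf M$ is diagonal with $\msf M_{11}\ge\msf M_{22}$. So $\msf\Sigma_0$ is diagonal, and its first entry is the larger.

Restart the clock at $\tau_1+t_1$, and let $\tau_2$ be the first time at which $|Z|=1$. By trapping, $Y$ stays in $[\frac34,2]$ w.h.p. Hence, up to $\tau_2$,
\[
 Z_t=\sqrt\eps\,e^{(1+i\alpha)t}\,\Xi_t,\qquad\Xi_t=\frac{Z_0}{\sqrt\eps}+\sqrt2\int_0^te^{-(1+i\alpha)t'}\dd B^1_{t'} .
\]
Thus $\tau_2\to\infty$ and $Y_{\tau_2}\to1$ in probability, and $\Xi_{\tau_2}$ converges in law to a centered Gaussian $\Xi$ with covariance $\msf\Sigma_\alpha+\msf{Id}$. From $|Z_{\tau_2}|=1$ we obtain $\tau_2=\frac12|\log\eps|-\log|\Xi_{\tau_2}|$. Therefore $\arg Z_{\tau_2}$ converges in law to $\Theta+\vartheta$, where
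\[
 \Theta=\arg\Xi-\alpha\log|\Xi| .
\]
This angle has a density, so the exceptional orbit can be ignored. By \eqref{eq:FK}, \eqref{eq:basin} and \eqref{eq:Lambda}, we obtain \eqref{eq:uprofile} with
\[
 \msf w(\vartheta)=\bb E\,\Lambda'(\Theta+\vartheta+\vph_0).
\]

It remains to show that $\msf w$ is not constant. Since $\Lambda'$ is even,
\[
 \int_0^{2\pi}\msf w(\vartheta)e^{-2i\vartheta}\dd\vartheta=e^{2i\vph_0}\,\bb E\bigl[e^{2i\Theta}\bigr]\int_0^{2\pi}\Lambda'(\vph)\cos2\vph\dd\vph .
\]
The last integral is positive, because $\Lambda'$ is a strictly increasing function of $\cos2\vph$. For $\alpha=0$, the two real coordinates of $\Xi$ are independent and the first has the larger variance, so $\bb Ee^{2i\Theta}=\bb E\cos(2\arg\Xi)>0$. By continuity, $\bb Ee^{2i\Theta}\ne0$ for small $\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $\alpha$ as in Lemma~\ref{lem:osc}. Any sequence has a subsequence along which $\frac\alpha2|\log\eps|$ converges to some $\vartheta$ modulo $2\pi$. Along a further subsequence there is a prefactor with data $\tilde m_s^\pm=m_\pm$, $w_s^-=1$ and $w_s^+=\msf w(\vartheta)$. The balance equation is $u(m_-)=\msf w(\vartheta)u(m_+)$. Proposition~\ref{prop:identify} and Theorem~\ref{thm:KS} then give a full expansion along a subsequence. Since $U(m_-)=U(m_+)$, the only zero of its last functional is the probability measure proportional to
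\[
 \frac{\msf w(\vartheta)}{\sqrt{\det\nabla^2U(m_-)}}\,\delta_{m_-}+\frac1{\sqrt{\det\nabla^2U(m_+)}}\,\delta_{m_+}.
\]
Letting $\theta\to\infty$ in Lemma~\ref{lem:occ} gives $\pi_\eps(W)\le C\eps$, so the measures $\pi_\eps$ are tight. Since $\mc I_\eps(\pi_\eps)=0$, the $\Gamma$-liminf inequality shows that $\pi_\eps$ converges to the displayed measure along this subsequence. This proves the first assertion.

The same reasoning shows that any full $\Gamma$-expansion along the whole family would force $\pi_\eps$ to converge. As $\msf w$ is not constant, no such expansion exists. By Theorem~\ref{thm:KS}, there is no complete hierarchy along the whole family either.
\end{proof}

\end{document}
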